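\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diff}{diff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of geometric rigidity for $\times a$ invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Measure rigidity, invariant measure, ratio set, Wiener's lemma}
\subjclass[2020]{37E10, 37A44, 37C45, 28A80}

\begin{abstract}
Let $\mu$ be an ergodic probability measure for $x\mapsto ax\bmod 1$ with
$0<\dim\mu<1$. Hochman proved that there is an $n$ such that, when a
diffeomorphism carries one part of $\mu$ to a measure equivalent to another
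part, its derivative there has the form $\pm a^{k/n}$ almost everywhere. We
give a short proof from the ergodic theorem, martingale convergence and
Wiener's lemma, with no use of the scenery flow or of projection theorems. The
possible values of $\log_a|f'|$ modulo $1$, together with their limits, form a
closed subgroup of the circle, and one Fourier inequality shows that this
subgroup is proper. Hochman's $C^2$ version of the Rudolph--Johnson theorem
follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

We are concerned with the smooth symmetries of measures that are invariant
under
\[
T_ax=ax\bmod 1,
\]
where $a\geq2$ is an integer. Each branch of $T_a^k$ is such a symmetry, and has
slope $a^k$. The question is what other slopes are possible.

For a Borel measure $\mu$ on $\R$, let $f\mu$ be its image under a map $f$ and
$\mu|_E$ its restriction to a Borel set $E$. The symbols $\ll$, $\sim$ and
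$\perp$ stand for absolute continuity, equivalence and mutual singularity.
Invariant measures are always probability measures on $[0,1)$, and ergodic
measures are understood to be invariant. Lebesgue measure and atomic measures
admit every slope. To exclude them one assumes that $\mu$ has
\emph{intermediate dimension}, that is,
\[
0<\lim_{r\to0}\frac{\log\mu([x-r,x+r])}{\log r}<1
\qquad\text{for $\mu$-a.e. }x.
\]

The prototype of rigidity in this setting is the theorem of Rudolph
\cite{Rudolph} and Johnson \cite{Johnson}, by which a $T_a$-ergodic measure of
intermediate dimension cannot be $T_b$-invariant if $\log b/\log a$ is
irrational. Host \cite{Host} found a pointwise form of it for coprime $a,b$.
Restrictions on slopes are also known for embeddings of self-similar sets
\cite{EKM,FHR}. For arbitrary diffeomorphisms and general ergodic measures of
intermediate dimension, the question was answered by Hochman \cite{H12}. Our
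purpose is to give a simpler proof of his theorem.

\subsection{Statement of results}

Let $\diff(\R)$ be the group of differentiable bijections of $\R$ with
differentiable inverse; we shall not need the derivative to be continuous. Let
$\diff^2(\R)$ consist of those of class $C^2$. The main result is
\cite[Theorem 1.1]{H12}, whose two assertions we combine as follows.

\begin{thm}[Hochman]\label{thm:main}
Let $\mu$ be $T_a$-ergodic and of intermediate dimension. There is an
$n=n(\mu)\in\N$, and for each $T_a$-ergodic $\nu$ a number $t=t(\mu,\nu)>0$,
with $t(\mu,\mu)=1$, such that the following holds. Whenever $f\in\diff(\R)$
and $(f\mu)|_E\sim\nu|_E$,
\[
f'(x)\in\{\pm t\cdot a^{k/n}\,:\,k\in\Z\}
\qquad\text{for $\mu$-a.e. }x\in f^{-1}E.
\]
\end{thm}

The second theorem of \cite{H12} compares two different bases. We obtain it as a
consequence of the first.

\begin{thm}[Hochman]\label{thm:two-bases}
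Let $a,b\geq2$ be integers with $\log b/\log a$ irrational. Let $\mu$ be
$T_a$-ergodic and of intermediate dimension, and let $\nu$ be $T_b$-invariant.
Then $f\mu\perp\nu$ for all $f\in\diff^2(\R)$.
\end{thm}

A local diffeomorphism of class $C^1$ or $C^2$ agrees near each point with a
global one of the same class, so the theorems apply to such maps as well.

\subsection{Methods}

The proof in \cite{H12} constructs the scenery flows of $\mu$ and of its
Cartesian powers, and shows that typical sceneries equidistribute. It then
produces an eigenvalue of the flow by applying a Marstrand-type projection
theorem to a high convolution power of $\mu$, and follows the phase of the
eigenfunction through joinings and smooth changes of coordinates. We know of no
other proof of Theorem \ref{thm:main} in the literature.

None of these steps is needed here. We consider all the maps $f$ at once, and
collect the values of $\log_a|f'|\bmod1$ in a closed subset of $\R/\Z$. By
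ergodicity, any two partial symmetries of $\mu$ can be composed after a branch
of $T_a^k$ is inserted between them. The branch contributes $0$ modulo $1$, so
our set is a group. To prove it finite we therefore have only to exclude
\emph{one} slope. Now a non-zero Fourier coefficient of $\mu$ forces the
conditional measures of $\mu$, given the past, to have a large Fourier transform
at a frequency proportional to the slope. These measures have no atoms, so by
Wiener's lemma this cannot happen at all frequencies.

The ingredients have the following sources. Comparing the statistics of an orbit
with magnified conditional measures is an idea of Hochman and Shmerkin
\cite{HS}. Passing to the modulus of their Fourier transforms, and using
positive entropy only to rule out atoms, comes from Hochman's short proof of
Host's theorem \cite{H22}. That is the closest earlier argument, and
Section~\ref{sec:conditional} is an adaptation of it. In \cite{H22} a continuum
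of frequencies is supplied by the irrational rotation by $\log b/\log a$. With a
single base there is no such rotation, and our contribution is to let the group
of slopes take its place. The definition of this group is modelled on Krieger's
ratio set \cite{Krieger} and Schmidt's essential values \cite{Schmidt}. For
invariant \emph{sets}, a related use of closed sets of logarithmic scales modulo
$1$ is made in \cite{H18}. Finally, the proof of Theorem \ref{thm:two-bases}
ends, as in \cite{H12}, by playing an irrational rotation against the fact that
$f'$ maps null sets to null sets. A stronger, pointwise form of that theorem is
proved with the scenery flow in \cite[Theorem 1.10]{HS}.

\subsection{Related questions}

Hochman asks in \cite{H12} whether a non-integer value of $a^{1/n}$ is ever
required, and whether there is a version of Theorem \ref{thm:main} for Lipschitz
maps. We do not settle either question. The proof does give an upper bound for
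$n$; see Remark \ref{rem:bound}.

\subsection{Organization}

Section \ref{sec:elements} introduces the group of slopes, states two facts
about Fourier transforms, and deduces the theorems. The two facts are proved in
Section \ref{sec:conditional}. We take for granted the martingale convergence
theorem and textbook ergodic theory \cite{Walters}. No result of the other works
cited above is used.

\section{Main elements of the proofs}\label{sec:elements}

\subsection{The group of slopes}

For $f\in\diff(\R)$ define a Borel function $\ell_f:\R\to\R/\Z$ by
\[
\ell_f(x)=\log_a|f'(x)|\bmod1 .
\]
The chain rule reads $\ell_{gf}=\ell_g\circ f+\ell_f$. Write $\|\cdot\|$ for the
distance to $0$ in $\R/\Z$, and $\sigma_A=\sigma|_A/\sigma(A)$ when
$\sigma(A)>0$. The \emph{branch} of $T_a^k$ on an interval
$I=[pa^{-k},(p+1)a^{-k})$, $0\leq p<a^k$, is the map $h(y)=a^ky-p$. It belongs
to $\diff(\R)$, agrees with $T_a^k$ on $I$, and has $\ell_h=0$.

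\begin{defn}
Let $\mu,\nu$ be probability measures on $\R$. A \emph{link} from $\mu$ to $\nu$
is a pair $(f,\sigma)$, where $f\in\diff(\R)$ and $\sigma$ is a probability
measure with
\[
\sigma\ll\mu\qquad\text{and}\qquad f\sigma\ll\nu .
\]
The \emph{set of slopes} $S(\mu,\nu)$ consists of those $s\in\R/\Z$ such that,
for every $\varepsilon>0$, some link $(f,\sigma)$ from $\mu$ to $\nu$ satisfies
$\|\ell_f-s\|<\varepsilon$ at $\sigma$-a.e.\ point.
\end{defn}

This set is clearly closed. If $(f,\sigma)$ is a link and $\sigma(A)>0$, then
$(f,\sigma_A)$ is also a link. Taking $A=\{x:\|\ell_f(x)-s\|<\varepsilon\}$, we
see that $S(\mu,\nu)$ contains every point $s$ in the support of the image
measure $\ell_f\sigma$. Hence every link $(f,\sigma)$ from $\mu$ to $\nu$
satisfies
\begin{equation}\label{eq:ae}
\ell_f(x)\in S(\mu,\nu)\qquad\text{for $\sigma$-a.e. }x.
\end{equation}

\begin{lem}\label{lem:group}
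If $\mu,\nu,\rho$ are $T_a$-ergodic, then
\[
S(\nu,\mu)=-S(\mu,\nu)\qquad\text{and}\qquad
S(\mu,\nu)+S(\nu,\rho)\subseteq S(\mu,\rho).
\]
In particular, $S(\mu,\mu)$ is a closed subgroup of $\R/\Z$, and $S(\mu,\nu)$ is
contained in one of its cosets.
\end{lem}

\begin{proof}
If $(f,\sigma)$ is a link from $\mu$ to $\nu$, then $(f^{-1},f\sigma)$ is a link
from $\nu$ to $\mu$, and $\ell_{f^{-1}}\circ f=-\ell_f$. This gives the first
relation.

For the second, let $(f,\sigma)$ and $(g,\tau)$ be links from $\mu$ to $\nu$ and
from $\nu$ to $\rho$, with $\|\ell_f-s\|<\varepsilon$ a.e.\ for $\sigma$ and
$\|\ell_g-s'\|<\varepsilon$ a.e.\ for $\tau$. Let $B=\{d\tau/d\nu>0\}$, so that
$\nu|_B\sim\tau$. By ergodicity, the $T_a$-orbit of $\nu$-a.e.\ point enters
$B$. Since $f\sigma\ll\nu$, there is a branch $h$ of some $T_a^k$, on an
interval $I$, such that
\[
A=f^{-1}(I\cap T_a^{-k}B)
\]
has $\sigma(A)>0$. The measure $hf\sigma_A=T_a^kf\sigma_A$ is carried by $B$ and
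is absolutely continuous with respect to $T_a^k\nu=\nu$. Thus
$hf\sigma_A\ll\tau$. It follows that $(ghf,\sigma_A)$ is a link from $\mu$ to
$\rho$, and that
\[
\ell_{ghf}(x)=\ell_f(x)+\ell_g(hfx)
\]
is within $2\varepsilon$ of $s+s'$ for $\sigma_A$-a.e.\ $x$. This proves the
second relation.

The identity map shows that $0\in S(\mu,\mu)$, so $S(\mu,\mu)$ is a group.
Lastly, the two relations give $S(\mu,\nu)-S(\mu,\nu)\subseteq S(\mu,\mu)$.
\end{proof}

\subsection{Conditional measures and their Fourier transforms}\label{sub:Psi}

From now on $\mu$ is $T_a$-ergodic and of intermediate dimension. Write
$e(x)=e^{2\pi ix}$ and $\widehat\eta(\xi)=\int e(\xi x)\,d\eta(x)$.

The base-$a$ digits of a $\mu$-random point form a stationary ergodic process.
Extend it to a two-sided one, that is, to an ergodic measure for the shift
$(T\omega)_i=\omega_{i+1}$ on $\{0,\ldots,a-1\}^{\Z}$. Expectations $\E$ refer
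to this measure. The random variable
\[
X(\omega)=\sum_{i\geq1}\omega_ia^{-i}
\]
has law $\mu$. Let $\F_k$ be the $\sigma$-algebra generated by
$(\omega_i)_{i\leq k}$, and let $\mu_\omega$ be the conditional law of $X$ given
$\F_0$. Put
\[
\Psi(\xi)=\E\,|\widehat{\mu_\omega}(\xi)|,\qquad\xi\in\R .
\]
Each $\mu_\omega$ is a probability measure on $[0,1]$, so the functions
$|\widehat{\mu_\omega}|$ and $\Psi$ are even and $2\pi$-Lipschitz. We need two
further properties of $\Psi$.

\begin{lem}\label{lem:small}
$\inf_{\xi>0}\Psi(\xi)=0$.
\end{lem}

\begin{prop}\label{prop:large}
If $(f,\sigma)$ is a link from $\mu$ to itself, then for all $m,j\in\Z$,
\[
|\widehat\mu(m)|\leq\int\Psi\big(ma^jf'(x)\big)\,d\sigma(x).
\]
\end{prop}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=S(\mu,\mu)$. Since $\mu$ is not Lebesgue measure, there is an integer
$m\geq1$ with $\widehat\mu(m)\neq0$. We claim that, for $u\in\R$,
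\begin{equation}\label{eq:key}
u\bmod1\in G\qquad\Longrightarrow\qquad\Psi(ma^u)\geq|\widehat\mu(m)| .
\end{equation}
Indeed, given $\varepsilon>0$, take a link $(f,\sigma)$ from $\mu$ to itself
with $\|\ell_f-u\|<\varepsilon$ a.e. After conditioning $\sigma$ on a set of
positive measure, there is a single $j\in\Z$ such that
\[
\big|\,j+\log_a|f'(x)|-u\,\big|<\varepsilon\qquad\text{for $\sigma$-a.e. }x.
\]
As $\Psi$ is even, Proposition \ref{prop:large} gives
$|\widehat\mu(m)|\leq\sup_{|v-u|<\varepsilon}\Psi(ma^v)$. Letting
$\varepsilon\to0$ proves \eqref{eq:key}.

By Lemma \ref{lem:small}, the inequality in \eqref{eq:key} fails for some $u$.
So $G$ is a proper closed subgroup of $\R/\Z$, and therefore
\[
G=\tfrac1n\Z/\Z\qquad\text{for some }n\in\N .
\]
Given $\nu$, use Lemma \ref{lem:group} to choose $t>0$ with
$S(\mu,\nu)\subseteq\log_at+G$, taking $t=1$ if $\nu=\mu$. Suppose that
$(f\mu)|_E\sim\nu|_E$. We may assume that $A=f^{-1}E$ has $\mu(A)>0$. Then
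$(f,\mu_A)$ is a link from $\mu$ to $\nu$. By \eqref{eq:ae}, we have
$\log_a|f'(x)|\in\log_at+\frac1n\Z$ for $\mu$-a.e.\ $x\in A$, as required.
\end{proof}

\begin{rem}\label{rem:bound}
Choose $\xi>0$ with $\Psi(\xi)\leq\frac12|\widehat\mu(m)|$. Some number
$ma^{k/n}$ lies in $[\xi a^{-1/n},\xi]$, an interval of length at most
$(\xi\log a)/n$. So \eqref{eq:key} and the Lipschitz bound on $\Psi$ give
$n\leq4\pi\xi\log a/|\widehat\mu(m)|$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:two-bases}]
Suppose that $(f\mu)|_B\sim\nu|_B$ for some $B$ with $\nu(B)>0$. Distinct
ergodic measures are mutually singular, so $\mu$, and hence $f\mu$, is singular
with respect to Lebesgue measure. Passing to a subset, we may therefore assume
that $B$ is compact and Lebesgue-null. With $n$ as above, put
\[
g=f^{-1},\qquad\psi=n\ell_g,\qquad\theta=n\log_ab .
\]
The map $\psi:\R\to\R/\Z$ is $C^1$, so $\psi(B)$ is also compact and
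Lebesgue-null.

Let $h$ be the branch of $T_b^k$ on an interval $I$, and suppose that
$C=B\cap I\cap T_b^{-k}B$ has $\nu(C)>0$. Both $\nu_C$ and $h\nu_C$ are
absolutely continuous with respect to $\nu|_B$, and hence to $f\mu$. Thus
$(ghf,g\nu_C)$ is a link from $\mu$ to itself. By \eqref{eq:ae}, for
$\nu$-a.e.\ $y\in C$ we have
\[
0=n\ell_{ghf}(gy)=\psi(T_b^ky)+k\theta-\psi(y)\qquad\text{in }\R/\Z .
\]
There are countably many branches. So, for $\nu$-a.e.\ $y\in B$,
\[
\psi(y)-k\theta\in\psi(B)\qquad\text{for all $k\geq0$ with }T_b^ky\in B .
\]
By the ergodic theorem, these $k$ have positive density for $\nu$-a.e.\
$y\in B$. But $\theta$ is irrational, so the sequence $\psi(y)-k\theta$ is
equidistributed and visits a compact null set with density zero. This is a
contradiction.
\end{proof}

\section{Properties of the conditional measures}\label{sec:conditional}

We keep the notation of Section \ref{sub:Psi}. Both proofs use the following
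consequence of stationarity:
\begin{equation}\label{eq:stationary}
\text{the conditional law of $X\circ T^k$ given $\F_k$ is $\mu_{T^k\omega}$.}
\end{equation}

\subsection{Absence of atoms}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $I_k(x)$ be the interval $[pa^{-k},(p+1)a^{-k})$, $p\in\Z$, that contains
$x$. By the Shannon--McMillan--Breiman theorem, $-\frac1k\log\mu(I_k(x))$
converges $\mu$-a.e.\ to the entropy $h(\mu)$. Since
$I_k(x)\subseteq[x-a^{-k},x+a^{-k}]$ and the local dimension is positive, we
have $h(\mu)>0$.

Let $q(\omega)=\mu_\omega(I_1(X(\omega)))$ be the conditional probability of the
digit $\omega_1$ given the preceding digits, so that $\E(-\log q)=h(\mu)$. By
\eqref{eq:stationary} and the chain rule for conditional probabilities, almost
surely
\[
\mu_\omega(\{X(\omega)\})\leq\mu_\omega\big(I_k(X(\omega))\big)
=\prod_{i=0}^{k-1}q(T^i\omega).
\]
The product tends to $0$ by the ergodic theorem. Conditioning on $\F_0$, we
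obtain
\[
\E\int\mu_\omega(\{x\})\,d\mu_\omega(x)=\E\,\mu_\omega(\{X(\omega)\})=0 .
\]
What remains is Wiener's computation. As $R\to\infty$, the average
$\frac1R\int_0^Re(\xi(x-y))\,d\xi$ converges boundedly to $1$ if $x=y$ and to
$0$ otherwise. By Cauchy--Schwarz and Fubini,
\begin{align*}
\frac1R\int_0^R\Psi(\xi)^2\,d\xi
&\leq\E\iint\Big(\frac1R\int_0^Re(\xi(x-y))\,d\xi\Big)
 \,d\mu_\omega(y)\,d\mu_\omega(x)\\
&\longrightarrow\E\int\mu_\omega(\{x\})\,d\mu_\omega(x)=0 .\qedhere
\end{align*}
\end{proof}

\subsection{The Fourier inequality}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Set
\[
W=\frac{d\sigma}{d\mu}(X),\qquad Z_k=e\big(ma^{j+k}f(X)\big)\quad(k\geq1).
\]
Once $j+k\geq0$, we have $\E(WZ_k)=\int e(mT_a^{j+k}y)\,d(f\sigma)(y)$. Since
$f\sigma\ll\mu$, the ergodic theorem and bounded convergence show that the
Ces\`aro averages of $\E(WZ_k)$ tend to $\widehat\mu(m)$. Also, by martingale
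convergence in $L^1$,
\[
\E(WZ_k)-\E\big(W\,\E(Z_k|\F_k)\big)
=\E\big((W-\E(W|\F_k))\,Z_k\big)\longrightarrow0 .
\]
Therefore
\begin{equation}\label{eq:bound}
|\widehat\mu(m)|\leq\liminf_{N\to\infty}\,
\E\Big(W\cdot\frac1N\sum_{k=1}^N\big|\E(Z_k|\F_k)\big|\Big).
\end{equation}

We now compute the conditional expectations. Write $X=X_k+a^{-k}X\circ T^k$,
where $X_k=\sum_{i=1}^k\omega_ia^{-i}$ is $\F_k$-measurable. Fix a typical
$\omega$, and put $x=X(\omega)$ and $x_k=X_k(\omega)$. By \eqref{eq:stationary},
\[
\E(Z_k|\F_k)(\omega)
=\int e\big(ma^j\cdot a^kf(x_k+a^{-k}y)\big)\,d\mu_{T^k\omega}(y).
\]
For $y\in[0,1]$ the point $x_k+a^{-k}y$ is within $a^{-k}$ of $x$. Since $f$ is
differentiable at $x$,
\[
a^kf(x_k+a^{-k}y)=c_k+f'(x)y+o(1)\qquad\text{as }k\to\infty,
\]
uniformly in $y\in[0,1]$, where $c_k=a^k\big(f(x)+f'(x)(x_k-x)\big)$. The term
$c_k$ does not depend on $y$, so it disappears when we take absolute values:
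\begin{equation}\label{eq:linear}
\big|\E(Z_k|\F_k)(\omega)\big|
=\big|\widehat{\mu_{T^k\omega}}\big(ma^jf'(x)\big)\big|+o(1).
\end{equation}

By the ergodic theorem, almost every $\omega$ satisfies
\[
\frac1N\sum_{k=1}^N\big|\widehat{\mu_{T^k\omega}}(\xi)\big|
\longrightarrow\Psi(\xi)
\]
for all rational $\xi$. Both sides are $2\pi$-Lipschitz in $\xi$, so for the
same $\omega$ this holds for all real $\xi$, and in particular for
$\xi=ma^jf'(X(\omega))$. Together with \eqref{eq:linear}, this gives
\[
\frac1N\sum_{k=1}^N\big|\E(Z_k|\F_k)\big|
\longrightarrow\Psi\big(ma^jf'(X)\big)\qquad\text{almost surely.}
\]
The integrands in \eqref{eq:bound} are dominated by $W$, and we conclude that
\[
|\widehat\mu(m)|\leq\E\big(W\,\Psi(ma^jf'(X))\big)
=\int\Psi\big(ma^jf'(x)\big)\,d\sigma(x).\qedhere
\]
\end{proof}

\end{document}
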